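\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A connection between reflected convex bodies and mixed area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute how the volume of the convex hull of two convex bodies changes when one of them is translated.
This settles a conjecture of G.~Horv\'ath and L\'angi on reflections in flats, in all dimensions and with the equality case.
It also leads to a proof that every convex body in $\R^3$ of volume $1$ lies in a centrally symmetric convex body of volume less than $3.14$, where F\'ary and R\'edei conjectured $3$.
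\end{abstract}

\section{Introduction}

The convex hull of a convex body and a reflected copy of it has been studied since Estermann's work of 1928~\cite{Est}.
We approach two problems about its volume with a formula related to a result in Guberman's paper on minimizers of the volume product~\cite[Section 2.3]{Gub}.
If the vertices of a polytope move as $w_j+c_jx$, then the volume is affine in the vector $x$ for as long as the face lattice is unchanged, and an extremal body can be tested against such movements.
(Movements in a fixed direction are the shadow systems of Rogers and Shephard~\cite{RS1}; see~\cite{CLXX} for another recent use.)
In~\cite{Gub}, one pair of opposite vertices moves.
Here the polytope is the convex hull of two polytopes, and all vertices of one of them move together.
The affine pieces of the volume can then be written down explicitly, and they join into one formula which holds for all convex bodies.

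The rest of this section describes the two problems and states Theorems~\ref{thm:flats} and~\ref{thm:hull}.
Section~\ref{sec:prelim} contains the formula, Proposition~\ref{prop:formula}, and the three-dimensional estimates that we combine with it.
The two theorems are proved in Section~\ref{sec:proofs}.

\subsection{Reflections in Flats}

A \textbf{convex body} is a compact convex subset of $\R^n$ with interior points, and $\kappa_n$ is the volume of the Euclidean unit ball.
For an affine subspace $F$, let $\sigma_F$ be the orthogonal reflection in $F$.
A convex body $K$ meets $\sigma_FK$ exactly when it meets $F$.
For $0\le i\le n-1$, put
\[
c_i(K)=\max\left\{\frac{\Vol(\Conv(K\cup\sigma_FK))}{\Vol(K)}\;:\;\dim F=i,\ F\cap K\ne\emptyset\right\}.
\]
A ball is mapped by $\sigma_F$ to a translate of itself, so for a ball $c_i=1+2\kappa_{n-1}/\kappa_n$.

In 1958, Rogers and Shephard~\cite{RS1} showed that ellipsoids minimize $c_0$, as well as the analogous quantity for translates.
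In 2006, Martini and Mustafaev~\cite{MM} obtained the equality case for translates.
In 2014, G.~Horv\'ath and L\'angi~\cite{HL} showed that $c_0$ is minimized only by ellipsoids and $c_{n-1}$ only by balls.
They conjectured the following for the remaining dimensions, and asked whether balls are the only equality cases.

\begin{conjecture}[G.~Horv\'ath and L\'angi]
If $0<i<n-1$, then balls minimize $c_i$ among convex bodies in $\R^n$.
\end{conjecture}

Our first theorem proves the conjecture and answers the question.

\begin{theorem}\label{thm:flats}
Let $K\subset\R^n$ be a convex body, and let $0<i<n-1$. Then
\[
c_i(K)\ge 1+\frac{2\kappa_{n-1}}{\kappa_n},
\]
with equality if and only if $K$ is a Euclidean ball.
\end{theorem}

\subsection{The F\'ary--R\'edei Conjecture}

The smallest convex body that contains $K$ and is symmetric about $x$ is $\Conv(K\cup(2x-K))$.
Minimizing over the center, instead of maximizing, gives the affine invariant
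\[
\mathcal E(K)=\min_{x\in\R^n}\frac{\Vol(\Conv(K\cup(2x-K)))}{\Vol(K)}.
\]
Its reciprocal is Estermann's measure of symmetry; see the survey~\cite{Gru}.

\begin{conjecture}[F\'ary and R\'edei]\label{conj:FR}
Every convex body $K\subset\R^n$ satisfies $\mathcal E(K)\le\binom{n}{\lfloor n/2\rfloor}$.
\end{conjecture}

The planar case goes back to Estermann~\cite{Est}.
In 1950, F\'ary and R\'edei~\cite{FR} showed that simplices attain this value.
In 1951, Macbeath~\cite{Mac} showed that $K$ lies in a parallelotope of volume at most $n!\,\Vol(K)$.
In 1958, Rogers and Shephard~\cite{RS2} proved $\mathcal E(K)\le2^n$.
In 2015, Artstein-Avidan, Einhorn, Florentin and Ostrover~\cite{AEFO} extended the conjecture to reflected copies of a different size, and proved the extension in the plane.
In $\R^3$ the conjectured constant is $3$, and the best earlier bound that we know of is Macbeath's $6$.

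\begin{theorem}\label{thm:hull}
Let $K\subset\R^3$ be a convex body with centroid at the origin. Then
\[
\Vol(\Conv(K\cup-K))\le\left(3+\frac5{36}\right)\Vol(K).
\]
If $K$ is a polytope in which every two facets intersect, such as a pyramid, then the constant can be replaced by $3$.
\end{theorem}

Theorem~\ref{thm:hull} does not settle Conjecture~\ref{conj:FR} in $\R^3$.
It determines the optimal constant to within five percent.

\section{Preliminary facts}\label{sec:prelim}

\subsection{Mixed volumes and projections}

We write $h_A$ for the support function of $A$, $S_A$ for its surface area measure, and $V$ for the mixed volume.
In $\R^3$, the mixed area measure $S_{A,B}$ is defined by $S_{A+B}=S_A+2S_{A,B}+S_B$, and $V(A,B,C)=\frac13\int h_C\,dS_{A,B}$.
All results in this subsection can be found in~\cite{Sch}.

Besides the Brunn--Minkowski inequality and its equality case, we need the Alexandrov--Fenchel inequality
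\[
V(X,Y,C_3,\dots,C_n)^2\ge V(X,X,C_3,\dots,C_n)\,V(Y,Y,C_3,\dots,C_n),
\]
which holds for nonempty compact convex sets.
If $X_1,\dots,X_k$ lie in a $k$-dimensional subspace $E$, and $Y|E^\perp$ denotes orthogonal projection, then
\begin{equation}\label{eq:split}
\begin{split}
&\tbinom nk V(X_1,\dots,X_k,Y_1,\dots,Y_{n-k})\\
&\qquad=V(X_1,\dots,X_k)\,V(Y_1|E^\perp,\dots,Y_{n-k}|E^\perp).
\end{split}
\end{equation}

The \textbf{projection body} $\Pi K$ is given by
\begin{equation}\label{eq:cauchy}
h_{\Pi K}(x)=|x|\,\Vol_{n-1}(K|x^\perp)=\frac12\int|\ip xu|\,dS_K(u).
\end{equation}
Petty's projection inequality~\cite{Pet} states that
\begin{equation}\label{eq:petty}
\Vol(K)^{n-1}\Vol((\Pi K)^\circ)\le(\kappa_n/\kappa_{n-1})^n,
\end{equation}
with equality if and only if $K$ is an ellipsoid.

Finally, a theorem of McMullen~\cite{McM} states that a continuous, translation invariant valuation on the compact convex subsets of $\R^n$ which is homogeneous of degree $n-1$ has the form $L\mapsto\int\psi\,dS_L$, with $\psi$ continuous.

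\subsection{Translating part of a polytope}

For convex bodies $A,B\subset\R^n$, define a measure on the unit sphere by
\[
\nu_{A,B}=\int_0^1S_{(1-t)A+tB}\,dt.
\]
It does not change when $A$ or $B$ is translated.
For $n=3$ it equals $\frac13(S_A+S_{A,B}+S_B)$.

\begin{proposition}\label{prop:formula}
For every $x\in\R^n$,
\begin{multline*}
\Vol(\Conv(A\cup(B+x)))=\frac{\Vol(A)+\Vol(B)}2\\
+\frac12\int|h_A(u)-h_B(u)-\ip xu|\,d\nu_{A,B}(u).
\end{multline*}
\end{proposition}

For polytopes, this exhibits the affine pieces whose existence follows from~\cite{Gub}.
They are separated by the hyperplanes $\ip xu=h_A(u)-h_B(u)$, where $u$ runs over the facet normals of $A+B$.
The proof is Cauchy's projection argument, applied to a lifted body of the kind used in~\cite{RS2}.

\begin{proof}
We may take $x=0$.
Surface area measures are weakly continuous, so we may also assume that $A$ and $B$ are polytopes.
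Let
\[
T=\Conv\big((A\times\{0\})\cup(B\times\{1\})\big)\subset\R^{n+1}.
\]
The projection of $T$ to $\R^n$ is $\Conv(A\cup B)$, and almost every point of it is covered by the projections of exactly two facets of $T$.

The two bases project onto $A$ and $B$.
The other facets correspond to the unit facet normals $u$ of $A+B$.
If $A^u$ and $B^u$ are the faces of $A$ and $B$ with outer normal $u$, then the facet corresponding to $u$ projects onto the union of the sets $(1-t)A^u+tB^u$, $0\le t\le1$.
The set with parameter $t$ lies in the hyperplane $\ip{\cdot}{u}=(1-t)h_A(u)+th_B(u)$.
Hence the union has volume
\[
|h_A(u)-h_B(u)|\int_0^1\Vol_{n-1}((1-t)A^u+tB^u)\,dt,
\]
and the integral is $\nu_{A,B}(\{u\})$. Summing over all facets gives the formula.
\end{proof}

\subsection{Corners of projections}\label{sec:corners}

In this subsection and the next, $K\subset\R^3$ is a polytope of volume $1$ with centroid at the origin.
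We write $h=h_K$ and $w(u)=h(u)+h(-u)$.
For a facet $F$, let $a_F$ be its outer normal of length $\frac13\Vol_2(F)$. Then
\begin{equation}\label{eq:sums}
\sum_Fh(a_F)=1,\qquad\sum_Fh(-a_F)=\rho,\qquad\text{where }\rho=V(K,K,-K)\ge1.
\end{equation}

For a unit vector $u$ and $z\in I=[-h(-u),h(u)]$, let $K_z=\{y\in u^\perp:y+zu\in K\}$, and set
\[
m(u)=\frac23\int_I\int_IV(K_z,K_{z'})\,dz\,dz'.
\]
The function $m$ is even. We extend it to $\R^3$ so that it is positively homogeneous of degree one.
The double integral is the area of the fiber polygon $\int_IK_z\,dz$ of Billera and Sturmfels~\cite{BS}.

\begin{definition}
For $u,v\in\R^3$, the \textbf{corner} of $K$ between $u$ and $v$ is the set of pairs $(p,q)$ with $p\le h(u)$ and $q\le h(v)$ for which no $x\in K$ satisfies both $\ip xu\ge p$ and $\ip xv\ge q$.
Twice its area is denoted by $e(u,v)$.
\end{definition}

The function $e$ is symmetric and positively homogeneous in each variable.
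It vanishes if one point of $K$ maximizes both functionals.
The corner lies in the rectangle $[-h(-u),h(u)]\times[-h(-v),h(v)]$.
By considering the segment that joins a maximizer of $u$ to a maximizer of $v$, we see that it lies above the decreasing diagonal of this rectangle. Therefore
\begin{equation}\label{eq:ebound}
0\le e(u,v)\le w(u)w(v).
\end{equation}

\begin{lemma}\label{lem:corners}
For every $u\in\R^3$,
\begin{equation}\label{eq:row}
\sum_Fe(u,a_F)=2h(u)-m(u),
\end{equation}
and
\begin{equation}\label{eq:mbounds}
\tfrac12w(u)\le m(u)\le2\min\{h(u),h(-u)\}.
\end{equation}
\end{lemma}

Estimates of the type~\eqref{eq:mbounds} belong to the theory of projection bodies, and for symmetric bodies the lower bound is due to Saroglou~\cite{Sar}.
We will also need the identity~\eqref{eq:row}, because its summands are symmetric.

\begin{proof}
Assume $|u|=1$, call $u$ the vertical direction, and put $g(z)=\Vol_2(K_z)$.
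The normalization of $K$ gives $\int_I(h(u)-z)g(z)\,dz=h(u)$.

Let $F$ be a facet that is not horizontal.
Its plane consists of the points $y+zu$ with $\ip y{n_F}=\lambda_F(z)$, where $n_F\in u^\perp$ is an outward unit vector and $\lambda_F$ is affine.
Let $\ell_F(z)$ be the length of the section of $F$ at height $z$, and let $v_F=n_F-\lambda_F'u$.
Then $3a_F=\big(\int_I\ell_F\big)v_F$.

The maximum of $\ip{\cdot}{v_F}$ over the section of $K$ at height $z'$ is concave in $z'$, and it falls short of $h(v_F)$ by $\lambda_F(z')-h_{K_{z'}}(n_F)$.
So for every height $z$ attained on $F$,
\[
e(u,v_F)=2\int_z^{h(u)}\big(\lambda_F(z')-h_{K_{z'}}(n_F)\big)\,dz'.
\]
For all but finitely many $z$, the nonzero numbers $\ell_F(z)$ are the edge lengths of $K_z$. Thus
\begin{align*}
\sum_F\ell_F(z)\lambda_F(z')&=2g(z)+(z'-z)g'(z),\\
\sum_F\ell_F(z)h_{K_{z'}}(n_F)&=2V(K_z,K_{z'}).
\end{align*}
The sum of $3e(u,a_F)$ over the facets that are not horizontal is therefore
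\begin{multline*}
2\iint_{z<z'}\big(2g(z)+(z'-z)g'(z)-2V(K_z,K_{z'})\big)\,dz\,dz'\\
=4h(u)+\int_I(h(u)-z)^2g'(z)\,dz-3m(u).
\end{multline*}
Integrating by parts, the last integral is $2h(u)-w(u)^2g(-h(-u))$.
Since $e(u,u)=0$ and $e(u,-u)=w(u)^2$, the horizontal facets contribute $w(u)^2g(-h(-u))$.
The total is $6h(u)-3m(u)$, which proves~\eqref{eq:row}.

The upper bound in~\eqref{eq:mbounds} follows, because $e\ge0$ and $m$ is even.
For the lower bound, recall Favard's inequality: a nonnegative concave function $\varphi$ on an interval $I$ satisfies $(\int_I\varphi)^2\ge\frac34|I|\int_I\varphi^2$.
The function $\sqrt g$ is concave, and $V(K_z,K_{z'})\ge\sqrt{g(z)g(z')}$. Hence
$m(u)\ge\frac23\big(\int_I\sqrt g\big)^2\ge\frac12w(u)$.
\end{proof}

\subsection{An inequality from six dimensions}

The next lemma uses mixed volumes of two coordinate copies and one diagonal copy of a body.
This device goes back to Schneider's work on higher-order difference bodies~\cite{Sch70}.

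\begin{lemma}\label{lem:AF}
Let $t_1=\frac13\int m\,dS_K=\sum_Fm(a_F)$ and $t_2=\frac13\int m\,dS_{K,-K}$. Then
\[
t_2\ge t_1+(\rho-1)^2.
\]
\end{lemma}

\begin{proof}
In $\R^3\times\R^3$, let $K_1=K\times\{0\}$ and $K_2=\{0\}\times K$.
For $L\subset\R^3$, let $\Delta L=\{(x,-x):x\in L\}$. Define
\[
[X,Y]=20\,V(K_1,K_1,K_2,K_2,X,Y).
\]
We first show that for all compact convex $L\subset\R^3$,
\begin{equation}\label{eq:push}
[\Delta L,\Delta L]=\frac13\int m\,dS_L.
\end{equation}
The left side is a continuous, translation invariant valuation of degree two in $L$.
It is even, since exchanging the two factors swaps $K_1$ with $K_2$ and maps $\Delta L$ to $\Delta(-L)$.
By McMullen's theorem it equals $\frac13\int\psi\,dS_L$ for an even function $\psi$.

To find $\psi(u)$, let $L\subset u^\perp$ have area $1$, so that $[\Delta L,\Delta L]=\frac23\psi(u)$.
The map
\[
(y+zu,\ y'+z'u)\mapsto(y+y',z,z';\ y'),\qquad y,y'\in u^\perp,
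\]
preserves volume and sends $\Delta L$ to $\{0\}\times(-L)$.
So the coefficient of $r^2$ in $\Vol_6(sK_1+tK_2+r\Delta L)$ is the volume of the image of $sK_1+tK_2$ in the first four coordinates, namely
\[
st\int_I\int_I\Vol_2(sK_z+tK_{z'})\,dz\,dz'.
\]
The coefficient of $r^2s^2t^2$ is thus $3m(u)$.
By the definition of mixed volumes, it is also $\frac{90}{20}[\Delta L,\Delta L]=3\psi(u)$.
This proves~\eqref{eq:push}.

Applying~\eqref{eq:push} to $K$, $-K$ and $K-K$ gives
\[
[\Delta K,\Delta K]=[\Delta(-K),\Delta(-K)]=t_1,\qquad[\Delta K,\Delta(-K)]=t_2.
\]
By~\eqref{eq:split}, we have $[K_1,K_1]=[K_2,K_2]=0$, $[K_1,K_2]=1$, and
\[
[K_1,\Delta K]=[K_2,\Delta(-K)]=\rho,\qquad[K_2,\Delta K]=[K_1,\Delta(-K)]=1.
\]
Take $X=\Delta K+(\rho-1)K_1$ and $Y=\Delta(-K)+(\rho-1)K_2$. Then
\begin{align*}
[X,X]=[Y,Y]&=t_1+2\rho(\rho-1),\\
[X,Y]&=t_2+2(\rho-1)+(\rho-1)^2.
\end{align*}
The Alexandrov--Fenchel inequality gives $[X,Y]\ge[X,X]$, which is the lemma.
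\end{proof}

\section{Proofs of Theorems~\ref{thm:flats} and~\ref{thm:hull}}\label{sec:proofs}

For the first theorem we slide the flat along a chord of $K$.
This translates the reflected copy, and we compare the two ends of the movement.

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Let $p\ne q$ be points of $K$, and put $x=p-q$.
Choose an $i$-dimensional linear subspace $E\subset x^\perp$, and let $B$ be the reflection of $K$ in $\frac{p+q}2+E$.
The reflections of $K$ in $p+E$ and $q+E$ are $B+x$ and $B-x$.
We average Proposition~\ref{prop:formula} over these two bodies. Since $|\alpha-\beta|+|\alpha+\beta|\ge2|\beta|$,
\[
c_i(K)\Vol(K)\ge\Vol(K)+\frac12\int|\ip xu|\,d\nu_{K,B}(u).
\]
Let $P=K|x^\perp$. The projection $B|x^\perp$ is a translate of $\sigma_EP$.
By~\eqref{eq:cauchy} and the Brunn--Minkowski inequality,
\begin{equation}\label{eq:chord}
(c_i(K)-1)\Vol(K)\ge|x|\int_0^1\Vol_{n-1}((1-t)P+t\sigma_EP)\,dt\ge h_{\Pi K}(x).
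\end{equation}
Put $c=c_i(K)-1$. As $x$ was an arbitrary nonzero point of $K-K$, we have shown
\begin{equation}\label{eq:incl}
K-K\subset c\,\Vol(K)\,(\Pi K)^\circ.
\end{equation}
We take volumes, as is done for translates in~\cite{MM}. By~\eqref{eq:petty},
\begin{align*}
2^n\Vol(K)\le\Vol(K-K)&\le c^n\Vol(K)^n\Vol((\Pi K)^\circ)\\
&\le c^n(\kappa_n/\kappa_{n-1})^n\Vol(K).
\end{align*}
Hence $c\ge2\kappa_{n-1}/\kappa_n$.

Suppose that equality holds.
Then $K$ is an ellipsoid, which we center at the origin, and~\eqref{eq:incl} is an equality of sets.
So both inequalities in~\eqref{eq:chord} are equalities for every $x\in\partial(K-K)$ and every choice of $E$.
By the equality case of the Brunn--Minkowski inequality, $\sigma_EP$ is a translate of $P$. Both are centered, so $\sigma_EP=P$.

Thus every $i$-dimensional subspace of $x^\perp$ is invariant under the positive definite operator that defines the ellipsoid $P$.
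Since $0<i<n-1$, every line through the origin in $x^\perp$ is an intersection of such subspaces.
The operator is therefore scalar, and $P$ is a ball.
So $h_K$ is constant on the unit sphere of each hyperplane through the origin.
As $n\ge3$, any two unit vectors lie in such a hyperplane, and $K$ is a ball.
The converse was noted in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
By continuity and scaling, we may assume that $K$ is a polytope of volume $1$, and we use the notation of Section~\ref{sec:corners}.
Let $C=\Conv(K\cup-K)$. For each facet $F$, put
\[
f_F=h(a_F)-h(-a_F),\qquad w_F=w(a_F),\qquad r_F=2h(a_F)-m(a_F).
\]
Lemma~\ref{lem:corners} gives
\begin{equation}\label{eq:r}
r_F=\sum_Ge(a_F,a_G)\ge0,\qquad 2f_F\le r_F\le\tfrac12(w_F+2f_F).
\end{equation}
Let $\mathcal A$ be the set of facets with $f_F>0$, and define the nonnegative numbers
\[
y=2\sum_{F\in\mathcal A}f_F,\qquad s=\sum_{F\in\mathcal A}w_F,\qquad R=\sum_{F\in\mathcal A}r_F,\qquad b=\sum_{F\notin\mathcal A}r_F.
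\]
By~\eqref{eq:sums}, $\sum_F|f_F|=y+\rho-1$ and $R+b=2-t_1$.

We begin by bounding $\Vol(C)$ in terms of these numbers. Proposition~\ref{prop:formula} gives
\[
\Vol(C)=1+\sum_F|f_F|+\frac16\int|h(u)-h(-u)|\,dS_{K,-K}(u).
\]
By~\eqref{eq:mbounds} the integrand is at most $w-m$, and $\frac16\int w\,dS_{K,-K}=\rho$.
Hence $\Vol(C)\le2\rho+y-t_2/2$. Lemma~\ref{lem:AF} turns this into
\begin{equation}\label{eq:main}
\Vol(C)\le3+\frac{R+b+2y-(3-\rho)^2}2.
\end{equation}
If every two facets intersect, then all $e(a_F,a_G)$ vanish.
In this case $R=b=y=0$ by~\eqref{eq:r}, and so $\Vol(C)\le3$.

For general $K$, we use three relations. First, summing~\eqref{eq:r} over $\mathcal A$ gives $y\le R\le(s+y)/2$, so
\begin{equation}\label{eq:one}
y\le R\le s.
\end{equation}
Second, consider $R=\sum_{F\in\mathcal A}\sum_Ge(a_F,a_G)$.
The terms with $G\in\mathcal A$ add up to at most $s^2$ by~\eqref{eq:ebound}.
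The other terms add up to at most $b$, because $e$ is symmetric. Thus
\begin{equation}\label{eq:two}
R-b\le s^2.
\end{equation}
Third, $3-\rho=\sum_F(w_F+2f_F)$ by~\eqref{eq:sums}. Using~\eqref{eq:r} for the facets outside $\mathcal A$, we get
\[
3-\rho\ge D,\qquad\text{where }D=s+y+2b.
\]
Put $\eta=s-y\ge0$ and $\xi=R-b-\eta$. Then $R+b+2y=D+\xi$, and~\eqref{eq:main} yields
\[
\Vol(C)\le3+\frac18+\frac{\xi-(D-\frac12)^2}2.
\]
Since $\frac18+\frac1{72}=\frac5{36}$, it remains to prove
\begin{equation}\label{eq:goal}
\xi-(D-\tfrac12)^2\le\tfrac1{36}.
\end{equation}

We may assume that $\xi=\theta^2$ with $\theta>\frac16$.
By~\eqref{eq:two}, $0\le\eta\le s^2-\xi$, and in particular $s\ge\theta$.
Note that~\eqref{eq:goal} holds whenever $D\ge\frac34+\xi$, because $(\frac14+\xi)^2\ge\xi$.
There are three cases.
\begin{enumerate}
\item $s\ge1$. By~\eqref{eq:one}, $\xi\le y$, so $D\ge1+\xi$.
\item $\frac12\le s\le1$. Then $D\ge2s-\eta\ge2s-s^2+\xi\ge\frac34+\xi$.
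\item $\theta\le s\le\frac12$. By~\eqref{eq:one}, $b=R-\eta-\xi\ge s-2\eta-\xi$. Hence
\[
D=2s-\eta+2b\ge4s-5\eta-2\xi\ge4s-5s^2+3\xi.
\]
The last expression is concave in $s$. Evaluating it at $s=\frac12$ and $s=\theta$ shows that $D\ge\frac34+3\xi$ or $D\ge4\theta-2\theta^2$.
\end{enumerate}
We are left with the possibility that $\frac16<\theta\le\frac12$ and $D\ge4\theta-2\theta^2$.
If $\theta\ge\frac15$, then $3\theta-2\theta^2\ge\frac{13}{25}$, so $D-\frac12\ge\theta$ and the left side of~\eqref{eq:goal} is not positive.
If $\frac16<\theta<\frac15$, then $D-\frac12\ge\frac19$, and the left side of~\eqref{eq:goal} is at most $\frac1{25}-\frac1{81}<\frac1{36}$.
\end{proof}

The same constants apply to the extended conjecture of~\cite{AEFO}.
Let $K\subset\R^3$ have volume $1$ and centroid $0$, and let $\frac13\le\lambda\le1$.
We have $h(-u)\le3h(u)$, for instance by~\eqref{eq:mbounds}, and therefore
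\[
(\lambda h(-u)-h(u))_+\le\frac{3\lambda-1}2\,(h(-u)-h(u))_+.
\]
Since $\int(h_B-h_A)\,d\nu_{A,B}=\Vol(B)-\Vol(A)$, Proposition~\ref{prop:formula} can be written as
\[
\Vol(\Conv(A\cup B))=\Vol(A)+\int(h_B-h_A)_+\,d\nu_{A,B}.
\]
Also $\nu_{K,-\lambda K}\le\nu_{K,-K}$.
So if $\Vol(\Conv(K\cup-K))\le c$ with $c\ge3$, then
\[
\Vol(\Conv(K\cup-\lambda K))\le1+\frac{(3\lambda-1)(c-1)}2\le c\lambda.
\]
The conjectured bound is $3\lambda$, the value for a tetrahedron. We have proved the following.

\begin{theorem}
Let $K\subset\R^3$ be a convex body with centroid at the origin, and let $\frac13\le\lambda\le1$. Then
\[
\Vol(\Conv(K\cup-\lambda K))\le\left(3+\frac5{36}\right)\lambda\,\Vol(K).
\]
If $K$ is a polytope in which every two facets intersect, then the sharp bound $3\lambda\,\Vol(K)$ holds.
\end{theorem}

\end{document}
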